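\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The problem of six Newtonian centers and the integrable cases of the $n$-center problem on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integrable problem of four fixed Newtonian centers on a sphere is extended to six centers, and it is proved that no further center can be added. More generally, we consider $n\ge2$ real or complex conjugate Newtonian centers, any number of Hookian centers, and an arbitrary meromorphic potential regular at the Newtonian centers. We find all cases with an additional integral that is meromorphic, or polynomial of any degree in the momenta. All of them separate in sphero-conical coordinates.
\end{abstract}

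\section{Introduction}

The planar motion of a particle attracted by two fixed Newtonian centers was integrated by Euler. The variables separate in the elliptic coordinates whose foci are the centers, and several other forces can be added without destroying the separation. Lagrange added an elastic force, and Liouville added potentials inversely proportional to the squared distances from the two axes. G.\,Darboux~\cite{Darboux} used the two imaginary foci of the confocal family and placed Newtonian centers there as well. A conjugate pair of imaginary centers produces a real field, which serves as a model of an oblate planet~\cite{Aksenov}.

Darboux also gave a criterion for a potential to admit a quadratic integral. That criterion says nothing about integrals of higher degree or transcendental integrals, and these require other methods. S.\,V.\,Bolotin~\cite{Bolotin} proved that the planar problem of more than two real attracting centers has no analytic integral at positive energies. The spatial problem was studied by A.\,Knauf and I.\,A.\,Taimanov~\cite{KT} and by M.\,Shibayama~\cite{Shibayama}. A.\,J.\,Maciejewski and M.\,Przybylska~\cite{MP} treated two centers with other power laws of attraction. Recently S.\,Baranzini and S.\,Terracini~\cite{BT} studied the rigidity of Euler's problem when a reflecting wall is added.

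\section{The problems of two and four centers on a sphere. Historical notes}

On a sphere the Newtonian potential is $\cot\theta$, where $\theta$ is the distance to the center, and the Hookian potential is $1/\cos^2\theta$, up to an additive constant. The spherical two-center problem was integrated by W.\,Killing~\cite{Killing}, and again by V.\,V.\,Kozlov and A.\,O.\,Harin~\cite{KH}. A.\,V.\,Borisov and I.\,S.\,Mamaev~\cite{BM} found a spherical analogue of the Darboux potential. It consists of two real and two imaginary Newtonian centers, three Hookian centers and a Neumann term.

The two-center problems on the sphere and on the plane are related by central projection, as A.\,Albouy showed (see~\cite{Albouy,PZ}); the orbits are described in~\cite{GL}. A.\,P.\,Veselov and Y.\,Ye~\cite{VY} found a different separable potential with two Coulomb singularities, which stays integrable in the field of a magnetic monopole. The topological obstructions for singular potentials on closed surfaces~\cite{BK} concern energies above $\sup V$. They do not apply here, because every center $\cot\theta$ has an antipode of the opposite sign.

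In this paper we first add a third pair of Newtonian centers to the system of~\cite{BM} and give the quadratic integral in algebraic form (Theorem~1). The main result is the converse, Theorem~2, which lists all integrable cases for arbitrary positions and intensities of the centers. Theorem~3 is a local version: an analytic perturbation of Killing's problem, small or not, is integrable only if it is separable. We do not treat a single Newtonian center, the sphere $S^3$, or non-polynomial integrals defined only on the real phase space.

The proof uses the branching of solutions in complex time, an approach developed by V.\,V.\,Kozlov and S.\,L.\,Ziglin (see~\cite{Ziglin} and, for perturbations near resonant orbits,~\cite{Yagasaki}). It also uses the convergence of iterated commutators of maps close to the identity, an idea of H.\,Zassenhaus carried over to analytic maps by \'E.\,Ghys~\cite{Ghys}.

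\section{The problem of six Newtonian centers on $S^2$. Additional quadratic integral}

We work on the complex sphere $\Sigma=\{\gamma\in\mathbb C^3:(\gamma,\gamma)=1\}$, with the bilinear scalar product. Both $S^2$ and the Lobachevsky plane are real forms of $\Sigma$. With $M=\dot\gamma\times\gamma$, the Hamiltonian and the equations of motion are
\begin{equation}\label{motion}
H=\tfrac12M^2+V(\gamma),\qquad \dot M=\gamma\times\nabla V,\qquad \dot\gamma=\gamma\times M,\qquad (M,\gamma)=0.
\end{equation}
For $a\in\Sigma$ put
\[
s_a=(a,\gamma),\qquad r_a=\sqrt{1-s_a^2},\qquad L_a=(a,M).
\]
The Newtonian potential with center $a$ is $N_a=s_a/r_a$, and the Hookian one is $s_a^{-2}$. We regard $a$ and $-a$ as the same center.

Let $A=\mathrm{diag}(A_1,A_2,A_3)$ in an orthonormal frame $e_1,e_2,e_3$, with distinct $A_j$. Put $K=(M,AM)$ and $P(u)=\prod_j(u-A_j)$. Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. The sphero-conical coordinates are defined by
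\[
(u-u_1)(u-u_2)=\sum_j\gamma_j^2(u-A_k)(u-A_l),
\]
so that
\begin{equation}\label{coord}
\gamma_j^2=\frac{(u_1-A_j)(u_2-A_j)}{P'(A_j)},\qquad
ds^2=\frac{u_1-u_2}{4}\Bigl(\frac{du_2^2}{P(u_2)}-\frac{du_1^2}{P(u_1)}\Bigr).
\end{equation}
These coordinates have six \emph{foci}
\begin{equation}\label{foci}
a_j^\pm=\alpha_je_k\pm\beta_je_l,\qquad
\alpha_j^2=\frac{A_k-A_j}{A_k-A_l},\quad \beta_j^2=\frac{A_j-A_l}{A_k-A_l},
\end{equation}
which arise from the factorizations
\begin{equation}\label{factor}
K-A_jM^2=(A_k-A_l)(a_j^+,M)(a_j^-,M).
\end{equation}
We write $r_j^\pm$ and $N_j^\pm$ for $r_a$ and $N_a$ with $a=a_j^\pm$.

\begin{theorem}
For arbitrary constants $\mu_j^\pm$, $h_j$, $C$, the system with the potential
\begin{equation}\label{six}
V=\sum_{j,\pm}\mu_j^\pm\frac{\alpha_j\gamma_k\pm\beta_j\gamma_l}{r_j^\pm}
+\sum_j\frac{h_j}{\gamma_j^2}+C(\gamma,A\gamma)
\end{equation}
has the integral
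\begin{multline}\label{integral}
F=K+2\sum_{j,\pm}\mu_j^\pm\frac{A_l\alpha_j\gamma_k\pm A_k\beta_j\gamma_l}{r_j^\pm}\\
+2\sum_jh_j\frac{A_k+A_l-(\gamma,A\gamma)}{\gamma_j^2}-2C\sum_jA_kA_l\gamma_j^2 .
\end{multline}
\end{theorem}

\begin{proof}
On the tangent plane, the quadratic form $A$ has the eigenvalue $u_i$ in the direction $\partial\gamma/\partial u_i$. The map $v\mapsto v\times\gamma$ interchanges these two directions. Hence, for any potential, $\dot K=\omega_V(\dot\gamma)$, where
\[
\omega_V=2\bigl(A(d\gamma\times\gamma),\gamma\times\nabla V\bigr)
=-2(u_2\,\partial_1V\,du_1+u_1\,\partial_2V\,du_2).
\]
Write $d\omega_V=B_V\,dS$, where $dS$ is the area form. The function $B_V$ is holomorphic wherever $V$ is. The Bertrand--Darboux equation $B_V=0$ is equivalent to $\partial_1\partial_2\bigl((u_1-u_2)V\bigr)=0$. Its local solutions, and the functions $G$ with $\omega_V=-dG$, are
\begin{equation}\label{stackel}
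V=\frac{f_1(u_1)-f_2(u_2)}{u_1-u_2},\qquad
G=2\,\frac{u_2f_1(u_1)-u_1f_2(u_2)}{u_1-u_2}.
\end{equation}
For such a potential $K+G$ is an integral. It remains to bring each term of \eqref{six} to this form.

Fix $j$ and put $u_i=A_k\sin^2\varphi_i+A_l\cos^2\varphi_i$. By \eqref{coord}, the angles can be chosen so that $\alpha_j\gamma_k=\cos\varphi_1\cos\varphi_2$ and $\beta_j\gamma_l=\sin\varphi_1\sin\varphi_2$. Then $r_j^\pm=\sin(\varphi_1\mp\varphi_2)$, up to signs that can be absorbed into $\mu_j^\pm$. Therefore
\begin{equation}\label{sep}
u_1-u_2=(A_k-A_l)\,r_j^+r_j^-,\qquad
N_j^\pm=\frac{\rho_j(u_1)\pm\rho_j(u_2)}{u_1-u_2},
\end{equation}
where $\rho_j(u_i)=(A_k-A_l)\sin\varphi_i\cos\varphi_i$, so that $\rho_j^2(u)=-(u-A_k)(u-A_l)$. The corresponding function $G$ is
\[
2\,\frac{A_l\cos\varphi_1\cos\varphi_2\pm A_k\sin\varphi_1\sin\varphi_2}{\sin(\varphi_1\mp\varphi_2)} .
\]
The term $\gamma_j^{-2}$ comes from $f_1=f_2=-P'(A_j)/(u-A_j)$, with $G=2(u_1+u_2-A_j)/\gamma_j^2$. The term $(\gamma,A\gamma)=\operatorname{tr}A-u_1-u_2$ comes, up to a constant, from $f_1=f_2=-u^2$, with $G=-2u_1u_2$. Summing gives \eqref{integral}.
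\end{proof}

If $A$ is real and $A_1$ lies between $A_2$ and $A_3$, the centers $a_1^\pm$ are real, while $a_2^\pm$ and $a_3^\pm$ are two conjugate pairs. With conjugate intensities and branches the potential is real. The four-center problem of~\cite{BM} corresponds to $\mu_3^\pm=0$. The new pair lies in the equatorial plane $\gamma_3=0$ and goes to infinity in the Euclidean limit, which explains why Darboux has only four centers.

\section{The problem of $n$ Newtonian centers on $S^2$. Integrable cases}

Consider the potential
\begin{equation}\label{general}
V=\sum_{i=1}^n\mu_iN_{a_i}+U,\qquad U=\sum_{i=1}^{m}\frac{h_i}{s_{c_i}^2}+W .
\end{equation}
Here the $a_i\in\Sigma$ are distinct centers, and so are the $c_i\in\Sigma$. The intensities $\mu_i,h_i$ are nonzero complex numbers, $n\ge2$ and $m\ge0$. The function $W$ is meromorphic on $\Sigma$ and holomorphic at the points $\pm a_i$; for example, it may be any polynomial. We assume that, for some numbering,
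\begin{equation}\label{nondeg}
(a_1,a_2)^2\ne1 .
\end{equation}
This is automatic if the set of centers is invariant under complex conjugation. Indeed, it holds for two real centers, and $(a,\bar a)=1+2|\operatorname{Im}a|^2>1$ for a non-real one.

Remove from $\Sigma$ the zeros of the $r_{a_i}$ and the poles of $U$. Let $X$ be the smallest connected covering of what remains on which the $r_{a_i}$ are single-valued. We call the system \emph{integrable} if it has an integral $F$, functionally independent of $H$, of one of two kinds:
\begin{itemize}
\item[(a)] $F$ is meromorphic on $T^*X$;
\item[(b)] $F$ is a polynomial in the momenta whose coefficients are holomorphic on some open subset of $X$.
\end{itemize}
Nothing is assumed about $F$ near the removed curves.

\begin{theorem}
Under condition \eqref{nondeg}, the system with the potential \eqref{general} is integrable if and only if there are sphero-conical coordinates such that every $a_i$ is one of the six foci \eqref{foci} and
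\begin{equation}\label{R}
U=\frac{R(u_1)-R(u_2)}{u_1-u_2}
\end{equation}
for a function $R$ meromorphic on $\mathbb C$. In this case there is a quadratic integral.
\end{theorem}

Thus an integrable system has at most six Newtonian centers, and at most two of them are real. If $W$ has no poles, it also has at most three Hookian centers, placed at $e_1,e_2,e_3$. Indeed, the poles of \eqref{R} lie on the conics $u_i=\mathrm{const}$, and the only great circles among these are $\gamma_j=0$.

\begin{theorem}
Let $a\ne\pm b$ be real points of $S^2$, and let $W$ be holomorphic in a connected complex neighborhood of the shorter arc $ab$. Construct $X$ over this neighborhood. The system with $V=\mu_1N_a+\mu_2N_b+W$, $\mu_1\mu_2\ne0$, is integrable if and only if $W$ has the separable form \eqref{stackel} in the sphero-conical coordinates with foci $a,b$.
\end{theorem}

Sufficiency in both theorems follows from \eqref{stackel} and \eqref{sep}. The rest of the paper proves necessity. We begin with two algebraic facts.

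There are two isotropic directions $\nu,\tilde\nu$ orthogonal to a center $a$. We call them its \emph{ends}. They determine the center, and
\[
r_a^2=\mathrm{const}\cdot\ell_\nu\ell_{\tilde\nu},\qquad \ell_\nu=(\nu,\gamma).
\]
Two distinct centers $a,b$ have a common end exactly when $a\times b$ is isotropic, that is, when $(a,b)^2=1$. Otherwise the form $K=L_aL_b$ has the distinct eigenvalues $\frac12((a,b)\pm1)$ and $0$, with the non-isotropic eigenvectors $a\pm b$ and $a\times b$. It therefore defines sphero-conical coordinates. The four ends of $a$ and $b$ are the base points of the pencil of conics spanned by $K$ and $M^2$. By \eqref{factor}, \emph{the six foci are exactly the centers whose ends are two of these four.} A real center has conjugate ends, so at most two foci are real.

Next, on the quadric $M^2=1$ we use the bracket $\{\Phi,\Psi\}=(M,\nabla\Phi\times\nabla\Psi)$. For $\tilde K=(M,\tilde AM)$ with $\tilde A$ symmetric,
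\[
\{K,\tilde K\}=4\sum_j(A_l-A_k)M_kM_l(\tilde AM)_j .
\]
If this vanishes, then $\tilde A$ is diagonal and $\sum_j(A_l-A_k)\tilde A_{jj}=0$. Hence
\begin{equation}\label{pencil}
\{K,\tilde K\}=0\quad\Longrightarrow\quad \tilde K\in\operatorname{span}(K,M^2).
\end{equation}

From now on
\[
a=a_1,\qquad b=a_2,\qquad K=L_aL_b,\qquad e=\frac{a\times b}{\sqrt{1-(a,b)^2}},\qquad D=\{\,\cdot\,,K\}.
\]

\section{Motion at high energies. A necessary condition of integrability}

After rescaling time, the energy level $H=1/(2\eps)$ becomes $\frac12M^2+\eps V=\frac12$. For $\eps=0$ the trajectories are the complex great circles $\gamma(t)$, $t\in\mathbb C/2\pi\mathbb Z$, labeled by their unit normals $M$.

Fix a circle $M_*$, a point of $X$ over it, and a small complex curve through this point transversal to the circle. The nearby points of the energy level over this curve are parametrized by the unit vector $M/\sqrt{M^2}$, which we again denote by $M$. Let $\Gamma$ be a loop in $X$ over the circle. Continuing the solutions along $\Gamma$ gives a \emph{monodromy map} $g_\eps$ of a neighborhood of $M_*$. It is holomorphic in $(M,\eps)$, it preserves the restriction of the symplectic form, and $g_0=\id$.

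Put $\partial_nV=(M,\nabla V)$. We call $\Gamma$ \emph{admissible} for $V$ if, for all $M$ near $M_*$, the equation
\begin{equation}\label{xi}
\xi''+\xi=-\partial_nV
\end{equation}
has a solution $\xi_V$ that is single-valued along $\Gamma$. All its solutions are then single-valued. If $\Gamma$ is admissible for $V_1$ and $V_2$, define the following function of $M$:
\begin{equation}\label{I}
I_\Gamma(V_1,V_2)=\oint_\Gamma(V_1V_2+\xi_{V_1}\partial_nV_2)\,dt .
\end{equation}
By \eqref{xi} and integration by parts, it is symmetric and does not depend on the choice of $\xi_{V_1}$.

\begin{lemma}
For admissible loops,
\begin{gather}
g_\eps(M)=M+\eps^2M\times\nabla\Psi+O(\eps^3),\qquad \Psi=\tfrac12I_\Gamma(V,V),\label{g}\\
DI_\Gamma(V_1,V_2)=\oint_\Gamma(\xi_{V_1}B_{V_2}+\xi_{V_2}B_{V_1})\,dt.\label{DI}
\end{gather}
\end{lemma}

\begin{proof}
Parametrized by the longitude $t$, the perturbed trajectory is $\gamma(t)+\eps\xi(t)M+O(\eps^2)$, where $\xi$ solves \eqref{xi}. It closes up, together with its tangent, to within $O(\eps^2)$. Hence $g_\eps=\id+O(\eps^2)$. The speed is $\sqrt{1-2\eps V}$, so the time element is $(1+\eps V+O(\eps^2))\,dt$.

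For a constant vector $v$, let $V^v=(v\times\gamma,\nabla V)$ be the derivative of $V$ under rotation about $v$. By \eqref{motion}, the increment of $(v,M)$ is
\[
\eps\oint V^v\,dt+\eps^2\oint(VV^v+\xi\,\partial_nV^v)\,dt+O(\eps^3).
\]
The first term vanishes because $g_\eps=\id+O(\eps^2)$. The second is $\eps^2I_\Gamma(V,V^v)$. Rotating the potential is equivalent to rotating $M$. So $\Gamma$ is admissible for $V^v$, and the symmetry of \eqref{I} gives $I_\Gamma(V,V^v)=(v\times M,\nabla\Psi)$. This proves \eqref{g}.

The increment of $K$ is $\eps\int\omega_V$, taken along the perturbed trajectory. By Stokes' formula its $\eps^2$ coefficient is $\oint\xi_VB_V\,dt$. By \eqref{g} the same coefficient is $D\Psi$. Polarization gives \eqref{DI}.
\end{proof}

A loop that does not pass through the base point may be joined to it by any path over the same circle. This conjugates $g_\eps$ by a map $\id+O(\eps)$ and does not affect \eqref{g}. Under composition of maps of the form \eqref{g} the functions $\Psi$ add. We call a function a \emph{Melnikov function} if a nonzero multiple of it is an integer combination of the $I_\Gamma(V,V)$. A nonzero multiple of every Melnikov function thus occurs in \eqref{g} for some monodromy map.

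\begin{lemma}
Suppose that the system is integrable and has, near $M_*$, two Melnikov functions $\Phi_1(K)$, $\Phi_2(K)$ with $\Phi_1',\Phi_2'$ linearly independent. Let $\Psi$ differ from a Melnikov function by a function of $K$. If some analytic continuation of $\Psi^2$ is meromorphic near $M=e$, then $D\Psi=0$.
\end{lemma}

\begin{proof}
Let $g_1,g_2,g$ be monodromy maps corresponding to $\Phi_1,\Phi_2,\Psi$. Form the triple of commutators
\[
T_0=\bigl([g_1,[g_1,g]],\ [g_2,[g_1,g]],\ [g_2,[g_2,g]]\bigr).
\]
If $T_p=(q_1,q_2,q_3)$, put $T_{p+1}=([q_1,q_2],[q_1,q_3],[q_2,q_3])$.

\emph{1. These maps preserve an integral.} In case (a) this is clear. In case (b), the homogeneous parts $F_d$ of $F$ satisfy
\[
\{\tfrac12M^2,F_d\}+\{V,F_{d+2}\}=0,
\]
with the canonical bracket. These are Killing equations with a right-hand side. They are of finite type: the derivatives of order $d+1$ of the coefficients of $F_d$ are linear expressions in the lower derivatives and the derivatives of the right-hand side. Hence $F$ continues analytically along every path in $X$.

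Take $F$ of the least possible degree. Its leading part is a Killing tensor of the sphere, hence a polynomial in $M$~\cite{Thompson}, and so is single-valued. Continuation around a loop therefore adds to $F$ an integral of lower degree, which must be a function of $H$. Thus a monodromy map changes $F$ by a constant, and a commutator preserves $F$.

\emph{2. Some triple consists of identity maps.} Identify a small neighborhood of $M_*$ with the unit ball in $\mathbb C^2$. There is an absolute constant $C$ with the following property. If $q_1=\id+\eta_1$ and $q_2=\id+\eta_2$ satisfy $|\eta_i|\le\delta\le\sigma/C$ on a ball, then $|[q_1,q_2]-\id|\le C\delta^2/\sigma$ on the ball whose radius is smaller by $\sigma$. This follows from the Cauchy estimates and the identity
\[
q_1\circ q_2-q_2\circ q_1=(\eta_1\circ q_2-\eta_1)-(\eta_2\circ q_1-\eta_2).
\]
For $\eps$ in a small disc, $T_0$ is within $\delta_0=1/(16C)$ of the identity. Take $\sigma=2^{-p-2}$ at step $p$. By induction, $T_p$ is defined on the ball of radius $1/2$ and is within $4^{-p}\delta_0$ of the identity there.

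Since $F$ is independent of $H$, there are a point of this ball and an open set of small $\eps$ for which $F$ is holomorphic at the point and has nonzero differential in $M$. Fix such an $\eps$, and take local coordinates $(F,\phi)$ in which the symplectic form is $dF\wedge d\phi$. A symplectic map that preserves $F$ and is close enough to the identity has the form $(F,\phi)\mapsto(F,\phi+\eta(F))$. Such maps commute, so $T_p$ is trivial for large $p$. One value of $p$ serves for uncountably many $\eps$, and hence, by analyticity, for all small $\eps$.

\emph{3. The leading terms.} The commutator of $\id+\eps^{d_1}Y_1+\dots$ and $\id+\eps^{d_2}Y_2+\dots$ is $\id\pm\eps^{d_1+d_2}[Y_1,Y_2]+\dots$. Put
\[
\lambda(K)=\Phi_2'/\Phi_1',\qquad \psi_0=D^2\Psi,\qquad \psi_{p+1}=D(\psi_p^2).
\]
We claim that the maps in $T_p$ are $\id+O(\eps^{6\cdot2^p})$, and that their terms of this order have, up to nonzero constant factors, the Hamiltonians
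\[
\psi,\quad\lambda\psi,\quad\lambda^2\psi,\qquad\text{where }\psi=w_p(K)\psi_p,\quad w_p\not\equiv0 .
\]
For $p=0$ this holds with $w_0=(\Phi_1')^2$. The induction step follows from
\[
\{\psi,\lambda\psi\}=\lambda'\psi D\psi,\quad
\{\psi,\lambda^2\psi\}=2\lambda\lambda'\psi D\psi,\quad
\{\lambda\psi,\lambda^2\psi\}=\lambda^2\lambda'\psi D\psi,
\]
with $w_{p+1}=\lambda'w_p^2/2$. By Step 2, $w_p\psi_p$ is constant for some $p$, and so $D\psi_p=0$.

\emph{4. Periodicity.} The identity $D\psi_p=0$ involves only $\Psi$ and $K$, so it persists under continuation to a neighborhood of $e$. There $x=L_a$ and $y=L_b$ are coordinates, $K=xy$, and
\[
D=\det(M,a,b)\,(x\partial_x-y\partial_y),\qquad \det(e,a,b)\ne0 .
\]
On a curve $xy=\kappa$, the time of the field $D$ has a nonzero increment around a small circle $|x|=\mathrm{const}$. Along a generic such circle traversed twice, $\Psi$ and all the functions obtained from it are single-valued. A single-valued function that is linear in time is constant. Hence, for these functions, $D^2f=0$ implies $Df=0$.

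In particular, $D\psi_{p+1}=0$ implies $D(\psi_p^2)=0$, that is, $D\psi_p=0$. Descending, we obtain $D\psi_0=D^3\Psi=0$, then $D^2\Psi=0$, and finally $D\Psi=0$.
\end{proof}

\section{Location of the Newtonian centers}

On a great circle, $s_a''=-s_a$ and $s_a^2+(s_a')^2+L_a^2=1$ for every $a\in\Sigma$. It follows that
\[
r_a''+r_a=L_a^2r_a^{-3},\qquad (s_c^{-1})''+s_c^{-1}=2(1-L_c^2)s_c^{-3}.
\]
Since $\partial_nN_a=L_ar_a^{-3}$ and $\partial_ns_c^{-2}=-2L_cs_c^{-3}$, equation \eqref{xi} has the solutions
\begin{equation}\label{solutions}
\xi_{N_a}=-\frac{r_a}{L_a},\qquad \xi_{s_c^{-2}}=\frac{L_c}{(1-L_c^2)\,s_c}.
\end{equation}

We take the circle $M_*$ \emph{generic} in the following sense, where $\nu$ runs over the ends of all the Newtonian centers:
\begin{itemize}
\item $L_{a_i}\ne0$ and $L_{c_i}^2\ne1$;
\item the zeros of the functions $\ell_\nu$ and $s_{c_i}$ on the circle are simple and pairwise distinct, two for each function;
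\item $W$ is holomorphic at the zeros of the $\ell_\nu$, and at the zeros of those $s_{c_i}$ for which $(c_i,a)=0$.
\end{itemize}
Such circles form an open dense set. For the last condition, note that every component of the curves involved passes through one of the points $\pm a_i$, and so is not a pole curve of $W$.

The deck group of $X$ acts by changing the signs of the radicals. Let $\chi_{a_i}$ be the character by which it acts on $r_{a_i}$. A product of these characters is trivial exactly when every end occurs in it an even number of times. A small loop around a zero of $\ell_\nu$ changes the signs of the radicals having the end $\nu$. Therefore these loops generate the deck group, and the part of $X$ over a generic circle is connected.

Let $Z$ be a simply connected domain on the circle that contains no poles of $W$. Then $\xi_W$ is holomorphic in $Z$. By \eqref{solutions}, every loop $\Gamma$ in $X$ over $Z$ is admissible for each term of $V$. Expand $I_\Gamma(V,V)$ bilinearly. The integrand of each term transforms by a character, to which a factor $N_{a_i}$ contributes $\chi_{a_i}$ and the other factors contribute $1$. Now sum over the deck images of $\Gamma$, using the values of a character $\chi$ as weights. This shows that \emph{the sum of the terms with a given character $\chi$ is itself a Melnikov function.} We call it the $\chi$-part.

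The next lemma holds for any two of the centers that have no common end. We state it for $a$ and $b$. Let $E_\kappa$ be the elliptic curve $y^2=(\kappa-u)P(u)$.

\begin{lemma}
There is a polynomial $Q\ne0$ of degree at most two with the following property. For every generic $M_*$ and every $\delta\in H_1(E_\kappa,\mathbb Z)$, where $\kappa$ is near $K(M_*)$, there is a Melnikov function $\Phi_\delta(K)$ such that
\begin{equation}\label{period}
\Phi_\delta'(\kappa)=\oint_\delta\frac{Q(u)\,du}{(\kappa-u)^2y}.
\end{equation}
Linearly independent cycles give linearly independent functions \eqref{period}.
\end{lemma}

\begin{proof}
The character $\chi_a\chi_b$ arises only from pairs of centers that split the four ends of $a,b$ into two pairs. So its part is
\begin{equation}\label{part}
2\sum_j\mu_j^+\mu_j^-I_\Gamma(N_j^+,N_j^-),
\end{equation}
where an unoccupied focus has intensity zero and the signs are normalized as in \eqref{sep}.

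To compute one term, consider the auxiliary two-center potential $x_+N_j^++x_-N_j^-$. It has the form \eqref{stackel} with $f_1=(x_++x_-)\rho_j$ and $f_2=(x_--x_+)\rho_j$. On the level $\frac12M^2+\eps V=\frac12$ its separated equations are
\[
4P(u_i)p_i^2=\kappa-u_i+2\eps f_i(u_i),\qquad \kappa=K+\eps G .
\]
Put $y_i=2P(u_i)p_i|_{\eps=0}$, so that $(u_i,y_i)\in E_\kappa$, and move $\Gamma$ off the zeros of the $y_i$. By \eqref{sep}, $u_i$ and $f_i$ are single-valued along $\Gamma$, and hence so is $p_i$ for small $\eps$. By Jacobi's theorem, the monodromy preserves $\kappa$ and shifts the conjugate variable by $\pm\partial_\kappa\oint(p_1du_1+p_2du_2)$.

The coefficient of $\eps^2$ in $p_i$ is $-f_i^2/\bigl(4(\kappa-u_i)y_i\bigr)$. We compare with \eqref{g} and take the coefficient of $x_+x_-$. This shows that $I_\Gamma(N_j^+,N_j^-)$ is a function of $\kappa=K$, with derivative
\begin{equation}\label{two}
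\pm\frac34\oint_\Gamma\Bigl(\frac{\rho_j^2(u_1)\,du_1}{(\kappa-u_1)^2y_1}
-\frac{\rho_j^2(u_2)\,du_2}{(\kappa-u_2)^2y_2}\Bigr).
\end{equation}

Let $E$ be the Riemann surface of $r_ar_b$ as a function of $\zeta=e^{2it}$. It is a double cover of the $\zeta$-sphere with four branch points, hence an elliptic curve. By \eqref{coord},
\[
y_1=-\tfrac12(u_1-u_2)u_1',\qquad y_2=\tfrac12(u_1-u_2)u_2' .
\]
Thus $\pi_i=(u_i,y_i)$ are non-constant holomorphic maps $E\to E_\kappa$, and $du_1/y_1=-du_2/y_2$. It follows that $\pi_{2*}=-\pi_{1*}$ on homology, and that the image of $\pi_{1*}$ has finite index. The differential in \eqref{period} has a single pole on $E_\kappa$, so it has no residue. Consequently the derivative of \eqref{part} is a nonzero multiple of \eqref{period}, with $\delta=\pi_{1*}\Gamma$ and
\[
Q=\sum_j\mu_j^+\mu_j^-\rho_j^2 .
\]
The polynomials $\rho_j^2$ are linearly independent and the pair $a,b$ is present. Hence $Q\ne0$.

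Choose $Z$ to be a lift of a simply connected domain in $\mathbb C\setminus\{0\}$ that contains the four branch points. A thin neighborhood of a suitable arc avoids the poles of $W$. The loops on $E$ over this domain generate $H_1(E,\mathbb Z)$, and each of them, traversed twice, lifts to a loop in $X$. So a nonzero multiple of every $\delta$ is obtained.

For the last assertion, consider the classes in $H_1(E_\kappa,\mathbb C)$ for which \eqref{period} vanishes identically. They form a subspace invariant under the circuits of $\kappa$ around $A_1$ and $A_2$. These circuits act as transvections along two cycles with nonzero intersection number. So the subspace is either zero or the whole space. In the second case the differential is exact. Its primitive can be taken odd in $y$ and has one pole, of order at most three, so it equals $C(\kappa)\,y/(\kappa-u)^2$. Differentiating gives
\[
2Q(u)=C(\kappa)\bigl((\kappa-u)P'(u)+3P(u)\bigr).
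\]
Then $C(\kappa)\neq0$, and the ratio $Q(A_1)/Q(A_2)$ depends on $\kappa$, which is impossible.
\end{proof}

Assume from now on that the system is integrable. Lemma~3 supplies the functions $\Phi_1,\Phi_2$ required in Lemma~2, at every generic $M_*$.

Suppose that a center $a_i$ is not a focus. Then one of its ends is not an end of $a$ or $b$. Its other end belongs to at most one of $a,b$, so we may assume that $a_i$ and $b$ have no common end. The form $\tilde K=L_{a_i}L_b$ has a different set of base points from $K$, so it does not lie in $\operatorname{span}(K,M^2)$.

Lemma~3, applied to the pair $a_i,b$, gives a non-constant Melnikov function $\tilde\Phi_\delta(\tilde K)$ for each $\delta\ne0$. Continue it to a neighborhood of $e$ along a path on which $\tilde K$ avoids its three eigenvalues. If $\tilde K(e)$ is not an eigenvalue, the continuation is holomorphic at $e$. If it is, choose $\delta$ so that it arrives as the vanishing cycle. This cycle lies over a fixed contour in the $u$-plane that encloses $\kappa$ and the eigenvalue, so the continuation is again holomorphic at $e$.

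Lemma~2 now gives $\{\tilde K,K\}=0$, contrary to \eqref{pencil}. Hence \emph{all the Newtonian centers are foci.}

\section{The Hookian centers and the remaining potential}

First consider a Hookian center $c$ whose potential is singular at $a$, so that $(c,a)=0$. We show that $c=\pm e$.

Let $\Gamma$ be a small loop around a zero of $s_c$ on a generic circle. The other terms of $V$ are holomorphic inside $\Gamma$. So the $\chi_b$-part is a nonzero multiple of $I_\Gamma(s_c^{-2},N_b)$. At the zero we have $s_c''=0$ and $(s_c')^2=1-L_c^2$. Since $\gamma,\gamma',M$ is an orthonormal frame, we also have $s_b's_c'+L_bL_c=(b,c)$ there. By \eqref{I} and \eqref{solutions},
\[
\frac1{2\pi i}I_\Gamma(s_c^{-2},N_b)
=\frac{s_b'}{(s_c')^2r_b^3}+\frac{L_bL_c}{(s_c')^3r_b^3}
=\frac{(b,c)}{(s_c'r_b)^3}.
\]
The zero is at $\gamma=\pm c\times M/\sqrt{1-L_c^2}$, so
\[
(s_c'r_b)^2=1-L_c^2-\det(b,c,M)^2=(b,c)^2+L_bL_{b^*},
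\]
where $b^*=b-2(b,c)c$ is the mirror image of $b$ in the plane $s_c=0$. In particular, the square of this Melnikov function is rational.

Suppose that $(b,c)\ne0$. Lemma~2 and \eqref{pencil} give $L_bL_{b^*}\in\operatorname{span}(L_aL_b,M^2)$. Since $L_b$ does not divide $M^2$, we get $b^*=\pm a$. But the reflection fixes $a$, so $b=\pm a$, a contradiction. Hence $(b,c)=0$ and $c=\pm e$.

All the other Hookian terms are holomorphic at $\pm a$, and we now include them in $W$. Thus $V=V_0+W$, where $W$ is holomorphic at $a$, and $V_0$ consists of Newtonian centers at the foci and possibly a Hookian center at $e$. By Section~3, each term of $V_0$ satisfies the equation $B=0$. It remains to prove that $B_W=0$.

The circle $M=e$ passes through $a$; let this happen at $t=0$. Take a small disc $Z$ around $t=0$ and a contour $|t|=t_0$ in it. For all $M$ close to $e$, the function $W$ is holomorphic in $Z$, and the contour encloses exactly two zeros of $r_a^2$. Choose a generic $M_*$ close to $e$ for which the contour avoids the singularities of $V$. Let $\Gamma$ be a lift of the contour traversed twice.

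The $\chi_a$-part consists of $2\mu_1I_\Gamma(N_a,W)$ and of terms formed from $V_0$ alone. By \eqref{DI} the latter are functions of $K$. By \eqref{solutions}, $I_\Gamma(N_a,W)$ is meromorphic near $e$. Lemma~2 and \eqref{DI} therefore give
\begin{equation}\label{radon}
\oint_{|t|=t_0}r_aB_W\,dt=0\qquad\text{for all $M$ near $e$.}
\end{equation}

Pass to an orthonormal frame whose third vector is $a$, and use the local coordinates $z=\gamma_1+i\gamma_2$, $w=\gamma_1-i\gamma_2$. Then $r_a^2=zw$, and the circles in \eqref{radon} are
\[
z=\exp(i\varphi)\,(L\cos t+i\sin t),\qquad w=\exp(-i\varphi)\,(L\cos t-i\sin t),
\]
where $L$ is small and $\varphi$ ranges over an open set. Suppose that $B_W\not\equiv0$, and let $\sum_{p+q=d}B_{pq}z^pw^q$ be the lowest nonzero part of its Taylor series at $a$. Contract the contour to the cut between the zeros of $zw$, and substitute $\tan t=-iLv$. The integral in \eqref{radon} becomes
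\[
\pm2iL^{d+2}\sum_{p+q=d}B_{pq}\exp\bigl(i(p-q)\varphi\bigr)
\int_{-1}^1(1+v)^{p+\frac12}(1-v)^{q+\frac12}\,dv+O(L^{d+3}).
\]
The integrals here are positive and the exponentials are linearly independent. So all $B_{pq}$ vanish, a contradiction. Hence $B_W=0$.

This already proves Theorem~3. In that setting we need only Lemma~3 for the pair $a,b$ and the argument just given. For $M_*$ near $e$, all the loops can be taken over a thin neighborhood of the arc $ab$. It contains one zero of each of the four functions $\ell_\nu$, and $\zeta=e^{2it}$ is injective on it because the arc is shorter than $\pi$.

To finish the proof of Theorem~2, we derive \eqref{R} from $B_U=0$. Return to the principal axes of $K$, and take a point at which $u_1=u_2$, all $\gamma_j\ne0$, and $U$ is holomorphic. A generic point of a line $\ell_\nu=0$ will do. By \eqref{coord}, $(u_1-u_2)U$ is holomorphic in $(u_1,u_2)$ there. It is annihilated by $\partial_1\partial_2$ and vanishes for $u_1=u_2$. So it equals $R(u_1)-R(u_2)$ for a germ $R$.

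With $u_2$ fixed, this identity continues $R$ meromorphically to the Riemann surface of the three radicals $\sqrt{u-A_j}$. If $u_1$ and $u_2$ travel together around any loop, $\gamma$ returns to its initial value, so $R$ changes by a constant. This constant is zero, because two circuits of the loop restore all the radicals. Hence $R$ is single-valued and meromorphic on $\mathbb C$, and Theorem~2 is proved.

\end{document}
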